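\documentclass[aps,pre,reprint,amsmath,amssymb,floatfix,longbibliography]{revtex4-1}
\usepackage{bm}
\usepackage{algpseudocode}
\usepackage{algorithm}

\newcommand{\op}[1]{\hat{#1}}
\newcommand{\mU}{\mathsf{U}}
\newcommand{\mG}{\mathsf{G}}
\newcommand{\tH}{\tilde{\mathsf{H}}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Exact Diagonalization in a Space Whose Dimension Is Set by the Thermodynamic Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact diagonalization resolves the individual energy levels of a system of $V$ spins, but it works with vectors of about $2^V$ components. Symmetry shortens these vectors only by a power of $V$. This paper shows that they can be shortened by an exponential factor for eigenstates at any finite temperature. For a finite-range Hamiltonian in any spatial dimension, we construct a Hermitian matrix of dimension $n=e^{s(e)V+o(V)}$, where $s(e)$ is the entropy density. It reproduces every level below the energy density $e$ with an error smaller than $e^{-\Lambda V}$, for any prescribed $\Lambda$. The matrix can be applied to a vector in time $ne^{o(V)}$, and the exponent $s(e)$ cannot be lowered. No assumption on gaps, integrability, or entanglement is needed. We also explain how to select a symmetry sector and how to obtain matrix elements of observables, the time evolution, and the entanglement entropy in the reduced space. The XXZ chain with next-nearest neighbor interactions serves as an example.
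\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Much of what is known about the eigenstates of interacting quantum systems comes from diagonalizing their Hamiltonian matrices. This is especially true of the eigenstate thermalization hypothesis~(ETH)~\cite{Srednicki,DAlessio}. The hypothesis concerns single eigenstates at a finite energy density, where the level spacing is exponentially small in the number of spins $V$. A method that produces such eigenstates must therefore be accurate to $e^{-\Lambda V}$ with a sufficiently large constant $\Lambda$.

The obstacle is the Hilbert space dimension $D=2^V$. Jung and Noh~\cite{JungNoh} described how to reduce it for the XXZ chain of $L$ sites by means of particle number conservation, translation, reflection, and spin reversal (see also Ref.~\cite{Sandvik}). The gain is a factor $O(L^{3/2})$. Efficient codes exist for such symmetry-adapted bases~\cite{Weisse,Wietek}. When only a part of the spectrum is wanted, shift-invert~\cite{Pietracaprina} and polynomial filtering~\cite{Sierant,Pintar} replace the full diagonalization. All these methods still use vectors of length $D/{\rm poly}(V)$. On the other hand, there are only $e^{s(e)V+o(V)}$ levels below the energy $eV$, and the entropy density $s(e)$ is less than $\ln 2$ at every finite temperature.

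An old way to exploit this fact is to keep only the low-energy products of subsystem eigenstates~\cite{Wilson,James}. Arad, Kuwahara, and Landau~\cite{AKL} proved that a cutoff placed at a distance $W$ above the target energy causes an error $e^{-O(W)}$ (see also Ref.~\cite{Ukai}). For this bound to resolve single levels, $W$ has to be extensive, which enlarges the basis by an exponential factor. The analyticity that gives faster decay in chains~\cite{Araki} fails in higher dimensions~\cite{Bouch}. Other rigorous methods apply in different regimes. The renormalization group of Ref.~\cite{ALVV} treats chains with polynomially many low-energy states. Filtered matrix product states have a small energy variance but contain many levels~\cite{Banuls,Rai}. Very recently, Guo {\it et al.}~\cite{Guo} located all levels of a general local Hamiltonian in subexponential time, to within a fixed fraction of the total interaction strength. On lattices they obtained an inverse polylogarithmic fraction in polynomial time. They left open whether high precision and long times admit a compressed description.

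In this paper, we show that on a lattice exponential precision is attainable with the optimal exponent $s(e)$. We keep the cutoff $W$ subextensive and dress each basis state by applying, alternately, a polynomial filter and the projector onto the discarded states. The dressed states are never stored. The reduced Hamiltonian acts directly on vectors of length $e^{s(e)V+o(V)}$, in a time of the same order. To our knowledge, no earlier method resolves individual levels at a finite energy density with this cost. The result is asymptotic and is established analytically; we report no numerical data. It gives no gain at infinite temperature, where $s=\ln 2$.

The remaining sections proceed as follows. Section~\ref{sec:model} specifies the Hamiltonians and states the result. Section~\ref{sec:reduction} constructs the reduced matrix. Section~\ref{sec:diag} bounds the errors of its eigenvalues and eigenvectors and treats the symmetry sectors. Section~\ref{sec:thermal} covers the quantities used in the study of thermalization, and Section~\ref{sec:summary} is a summary. Rounding errors are dealt with in the Appendix.

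\section{Lattice spin model}\label{sec:model}
We place $V=L^d$ spins $1/2$ on a $d$-dimensional cubic lattice with open or periodic boundaries. The Hamiltonian is
\begin{equation}\label{H}
\op{H}=\sum_Z \op{h}_Z ,\qquad \|\op{h}_Z\|\le 1 .
\end{equation}
Each term is Hermitian and traceless and acts on a set $Z$ of at most $r$ sites of diameter at most $\xi$. Each site takes part in at most $g$ terms. Hence $\|\op{H}\|\le gV$, and we write $\Omega=(g+1)V$. Translational invariance is not required. The eigenvalues are $E_1\le E_2\le\cdots$, with eigenstates $|\alpha\rangle$. The projector onto the levels $E_\alpha\le E$ is $\op\Pi_E$, and their number is $\cN(E)$. The upper half of the spectrum is treated by reversing the sign of $\op{H}$.

Our example is the ring studied in Ref.~\cite{JungNoh},
\begin{equation}\label{XXZ}
\begin{split}
\op{H}&=\frac{1}{1+\lambda}\sum_{l=0}^{L-1}\left(\op{h}_{l,l+1}+\lambda\op{h}_{l,l+2}\right),\\
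\op{h}_{l,l'}&=-\op\sigma^+_l\op\sigma^-_{l'}-\op\sigma^-_l\op\sigma^+_{l'}-\frac{\Delta}{2}\op\sigma^z_l\op\sigma^z_{l'} ,
\end{split}
\end{equation}
with $\lambda=1$ and $\Delta=1/2$. It has $r=\xi=2$ and $g=4$.

Fix a constant $\Lambda\ge1$ and set
\begin{equation}\label{param}
\epsilon=e^{-\Lambda V},\quad m=\left\lfloor (L/\ln L)^{1/7}\right\rfloor,\quad W=\frac{V}{m}.
\end{equation}
Note that $W=o(V)$. Throughout, $L$ is sufficiently large, and the constants in $O(\cdot)$ depend only on $d,r,g,\xi$, and $\Lambda$. Costs are counted in bit operations. To compute a quantity means to obtain any prescribed polynomial number of its bits, and the terms $\op{h}_Z$ are assumed known to that accuracy. The following statement is proved in Sections~\ref{sec:reduction} and~\ref{sec:diag}.

\medskip
\noindent{\bf Theorem.} {\it For any $E$ with $E_1\le E\le gV$, one can construct in time $e^{O(W)}$ a description of a $D\times n$ matrix $\mU$, with $\mU^\dagger\mU=1$, that has the following properties.

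(i) The dimension obeys $\cN(E)\le n\le\cN(E+3W)$.

(ii) All states below $E$ are captured:
\begin{equation}\label{capture}
\|(1-\mU\mU^\dagger)\op\Pi_E\|\le\epsilon .
\end{equation}
The ordered eigenvalues $\tilde E_\alpha$ of $\tH=\mU^\dagger\op{H}\mU$ satisfy
\begin{equation}\label{eigen}
E_\alpha\le\tilde E_\alpha\le E_\alpha+8\Omega\epsilon^2\qquad(\alpha\le\cN(E)),
\end{equation}
and the remaining eigenvalues of $\tH$ exceed $E$.

(iii) The product of $\tH$ with a vector can be computed with time and memory $ne^{O(W)}$.}
\medskip

Section~\ref{sec:entropy} converts (i) into $n=e^{s(e)V+o(V)}$. Any subspace obeying Eq.~\eqref{capture} has dimension at least $\cN(E)$, so this exponent is optimal.

\section{Reduction of the Hamiltonian matrix}\label{sec:reduction}
\subsection{Slab Basis}
Let $x=0,\cdots,L-1$ be the first coordinate of a site. We fold the lattice and assign the site to the {\em layer} numbered $1+\lfloor\min(x,L-1-x)/\xi\rfloor$. There are $M$ layers, with $M$ proportional to $L$, and each has at most $A=2\xi L^{d-1}$ sites. For either boundary condition, every term lies within two consecutive layers. The boundary between layers $c$ and $c+1$ is called the cut $c$. At most $gA$ terms cross it.

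The cuts $c_j=\lfloor jM/m\rfloor$ with $j=1,\cdots,m-1$ divide the system into $m$ {\em slabs}. A slab has $O(W)$ sites, so its Hilbert space dimension is at most $D_s=e^{O(W)}$. We write
\begin{equation}
\op{H}=\op{H}_0+\op{B}_0,\qquad \op{H}_0=\sum_{j=1}^m\op{H}^{(j)},
\end{equation}
where $\op{H}^{(j)}$ collects the terms inside slab $j$. The remainder $\op{B}_0$ has at most $b=gAm$ terms. Because $m^2=o(L)$, we have $4b\le W$ and $b+m+1\le W$.

Each $\op{H}^{(j)}$ is diagonalized in time $e^{O(W)}$. For an integer $t$, let $\op{P}_{j,t}$ project onto its eigenvalues in $[t,t+1)$, and let $d_j(t)$ be the rank of this projector. A list $\bm{t}=(t_1,\cdots,t_m)$ with all $d_j(t_j)>0$ is called a {\em profile}. The number of profiles is
\begin{equation}\label{Theta}
\Theta\le(2\Omega+2)^m=e^{O(W/m)} .
\end{equation}
A profile is {\em admitted} if $\sum_jt_j\le E+2W$. We define
\begin{equation}
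\op{P}=\sum_{\bm{t}\ {\rm admitted}}\ \bigotimes_{j=1}^m\op{P}_{j,t_j},\qquad \op{Q}=1-\op{P}.
\end{equation}
The reduced space is the range of $\op{P}$, and $n$ is its dimension. A vector $\bm{c}$ in this space is stored as a list of arrays $\bm{c}_{\bm{t}}$ of shape $d_1(t_1)\times\cdots\times d_m(t_m)$, one for each admitted profile.

On the range of $\op{P}$, we have $\op{H}_0<E+2W+m$. Since $\|\op{B}_0\|\le b$, the min-max principle gives
\begin{equation}\label{dim}
n\le\cN(E+2W+m+b)\le\cN(E+3W).
\end{equation}

Next we bound the weight of a low-energy state outside the reduced space. The estimate is of the type obtained in Ref.~\cite{AKL}. Consider the nested commutators of a single term $\op{h}_Z$ with $\op{H}_0$. The $i$th commutator involves at most $gri$ terms for each choice of the earlier ones. Hence the $i$-fold commutator has a norm at most $(2gr)^i\,i!$. Summing the Taylor series, we find $\|e^{\tau\op{H}_0}\op{h}_Ze^{-\tau\op{H}_0}\|\le2$ for $0\le\tau\le\mu\equiv1/(4gr)$. The equation
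\begin{equation}
\frac{d}{d\tau}\,e^{\tau\op{H}_0}e^{-\tau\op{H}}=-\left(e^{\tau\op{H}_0}\op{B}_0e^{-\tau\op{H}_0}\right)e^{\tau\op{H}_0}e^{-\tau\op{H}}
\end{equation}
then yields $\|e^{\mu\op{H}_0}e^{-\mu\op{H}}\|\le e^{2\mu b}$. On the range of $\op{Q}$, we have $\op{H}_0>E+2W$. Thus,
\begin{equation}\label{leak}
\begin{split}
\|\op{Q}\op\Pi_{E+W}\|&\le\|\op{Q}e^{-\mu\op{H}_0}\|\;e^{2\mu b}\;\|e^{\mu\op{H}}\op\Pi_{E+W}\|\\
&\le e^{-\mu(W-2b)}\le e^{-\mu W/2}.
\end{split}
\end{equation}
This bound is only $e^{-o(V)}$, far above the level spacing. The next two subsections improve the basis without enlarging it.

\subsection{Energy Filter}
We need a polynomial $f$ with $0\le f\le1$ on $[-\Omega,\Omega]$ and
\begin{equation}\label{filter}
\begin{aligned}
f(x)&\ge1-\eta&&(-\Omega\le x\le E),\\
f(x)&\le\eta&&(E+W\le x\le\Omega),
\end{aligned}
\end{equation}
where $\eta=\epsilon/4$. A standard construction uses the Chebyshev polynomial $\mathcal{T}_q$. With $w=W/2$ and $x_0=E+w$, put
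\begin{equation}
\begin{split}
\varphi(x)&=\left[\mathcal{T}_q\!\left(1+\frac{w^2-(x-x_0)^2}{2\Omega^2}\right)\right]^2,\\
f(x)&=\frac{1}{I}\int_x^\Omega\varphi(y)\,dy,\qquad I=\int_{-\Omega}^\Omega\varphi(y)\,dy.
\end{split}
\end{equation}
If $|x|\le\Omega$ and $|x-x_0|\ge w$, the argument of $\mathcal{T}_q$ lies in $[-1,1]$, and $\varphi\le1$. If $|x-x_0|\le w/2$, the inequality $\mathcal{T}_q(1+y)\ge(1+\sqrt{2y})^q/2$ gives $\varphi\ge(1+w/2\Omega)^{2q}/4$. Both deviations in Eq.~\eqref{filter} are therefore at most
$$
\frac{2\Omega}{I}\le\frac{8\Omega}{w}\left(1+\frac{w}{2\Omega}\right)^{-2q}.
$$
Since $\Omega/w=O(m)$, this is below $\eta$ for some $q=O(mV)$. The degree of $f$ is $K=4q+1=O(mV)$. We write $\op{F}=f(\op{H})$.

We now express $\op{F}$ as a sum of products over the slabs,
\begin{equation}\label{kron}
\op{O}=\sum_{\rho=1}^{\chi}\op{O}_1^{\rho}\otimes\cdots\otimes\op{O}_m^{\rho}.
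\end{equation}
The number $\chi$ is called the {\em length} of the expression. Lengths add under sums of operators and multiply under products. An operator is {\em short} if it is given in this form with $\chi=e^{O(W)}$ and with factors of norm at most $2^{{\rm poly}(V)}$. A sum of polynomially many Pauli strings, such as $\op{H}$, is short. Both $\op{P}$ and $\op{Q}$ have lengths at most $\Theta$.

To expand $\op{F}$, we adapt the interpolation argument of Arad, Kitaev, Landau, and Vazirani~\cite{AKLV}, which was carried to higher dimensions in Ref.~\cite{KAA}. Let $\ell=\lfloor M/m^3\rfloor$, which is less than the thickness of a slab. For $a=0,\cdots,\ell-1$, let $\op{B}_a$ be the sum of the terms that cross one of the shifted cuts $c_1+a,\cdots,c_{m-1}+a$. Each $\op{B}_a$ has at most $b$ terms, and no term belongs to two of them. Introduce
\begin{equation}
\op{H}(\bm{z})=\op{H}+\sum_{a=0}^{\ell-1}(z_a-1)\op{B}_a
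\end{equation}
and expand
\begin{equation}
f(\op{H}(\bm{z}))=\sum_{\bm\nu}\op{C}_{\bm\nu}\prod_az_a^{\nu_a},\qquad\op{F}=\sum_{\bm\nu}\op{C}_{\bm\nu}.
\end{equation}
There are at most $(K+1)^\ell$ exponents $\bm\nu$. Each has $\sum_a\nu_a\le K$, so we can choose an index $a$ with $\nu_a\le u\equiv\lfloor K/\ell\rfloor$. We then rewrite $\op{C}_{\bm\nu}$ in three steps.

(a) Let each $z_{a'}$ with $a'\ne a$ run over the $(K+1)$th roots of unity. By discrete Fourier inversion, $\op{C}_{\bm\nu}$ is a linear combination of the coefficients of $z_a^{\nu_a}$ in $f(\op{H}(\bm{z}))$ at these points. There are at most $(K+1)^\ell$ points.

(b) At each point, $\op{H}(\bm{z})=\op{H}_a+z_a\op{B}_a$. Here $\op{H}_a$ is a sum of $m$ commuting operators, one on each shifted slab. The coefficient of $z_a^{\nu_a}$ is a linear combination of the words
$$
\op{H}_a^{\,i_0}\op{B}_a\op{H}_a^{\,i_1}\op{B}_a\cdots\op{B}_a\op{H}_a^{\,i_{\nu_a}}
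$$
of total degree at most $K$. We expand every power by the multinomial theorem and every $\op{B}_a$ into at most $4^rb$ Pauli strings. A resulting term is specified by $m(\nu_a+1)$ exponents between $0$ and $K$ and by $\nu_a$ Pauli strings. It is a product over the shifted slabs.

(c) A shifted slab extends $a$ layers into the next original slab. We expand its factor in the at most $4^{\ell A}$ Pauli strings on those layers. This turns each term into at most $4^{m\ell A}$ products over the original slabs.

Collecting the counts, we obtain
\begin{equation}
\chi_F\le(K+1)^{2\ell+m(u+1)}\,(4^rb)^u\,4^{m\ell A}.
\end{equation}
Here $\ln K$ and $\ln b$ are $O(\ln L)$, and $u=O(m^4V/L)$. Hence
\begin{equation}\label{chiF}
\begin{split}
\ln\chi_F&=O\!\left(\frac{L\ln L}{m^3}+\frac{m^5V\ln L}{L}+m\ln L+\frac{V}{m^2}\right)\\
&=O(V/m^2)=O(W/m),
\end{split}
\end{equation}
where we used $\ln L\le m$ and $m^7\ln L\le L\le V$. Every factor is obtained by multiplying polynomially many matrices of size $e^{O(W)}$. The whole expression is thus generated in time $e^{O(W)}$.

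\subsection{Dressed Basis}
The filter has almost no weight above $E+W$, and $\op{Q}$ has almost no overlap with the states below $E+W$. From Eqs.~\eqref{leak} and~\eqref{filter},
\begin{equation}\label{gamma}
\|\op{Q}\op{F}\|\le\|\op{Q}\op\Pi_{E+W}\|+\eta\le\gamma\equiv3e^{-\mu W/2}\le\frac13 .
\end{equation}
Let $p$ be the smallest integer with $\gamma^p\le\epsilon/2$. Then $p=O(V/W)=O(m)$. We define the dressing operator
\begin{equation}\label{Y}
\op{Y}=\sum_{i=0}^{p-1}(\op{Q}\op{F})^i\,\op{P},
\end{equation}
regarded as a map from the reduced space into the full space. It plays the role of Bloch's wave operator~\cite{Bloch}, although no gap separates the retained states from the others. Alternating a filter with a truncation is also the principle of the error reduction in Ref.~\cite{ALVV}.

The length of $\op{Y}$ is at most $p\,\Theta(\Theta\chi_F)^p$. By Eqs.~\eqref{Theta} and~\eqref{chiF}, each of the $O(m)$ passes contributes $e^{O(W/m)}$. Therefore, $\op{Y}$ is short.

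Let $|\psi\rangle$ be any normalized state in the range of $\op\Pi_E$, so that $\|(\op{F}-1)\psi\|\le\eta$. We apply the geometric sum to the identity
\begin{equation}
\op{P}|\psi\rangle=(1-\op{Q}\op{F})|\psi\rangle+\op{Q}(\op{F}-1)|\psi\rangle .
\end{equation}
The first term telescopes, and we obtain
\begin{equation}
\op{Y}\op{P}|\psi\rangle-|\psi\rangle=-(\op{Q}\op{F})^p|\psi\rangle+\sum_{i=0}^{p-1}(\op{Q}\op{F})^i\op{Q}(\op{F}-1)|\psi\rangle .
\end{equation}
The right-hand side has a norm at most $\gamma^p+\eta/(1-\gamma)\le\epsilon$. Thus, $|\psi\rangle$ lies within $\epsilon$ of the range of $\op{Y}$.

The dressed states are nearly orthonormal. Indeed, $\op{P}\op{Y}=\op{P}$ and $\|\op{Q}\op{Y}\|\le\gamma/(1-\gamma)\le1/2$. Their Gram matrix $\mG=\op{Y}^\dagger\op{Y}$ therefore satisfies
\begin{equation}\label{G}
0\le\mG-1=(\op{Q}\op{Y})^\dagger(\op{Q}\op{Y})\le\frac14 .
\end{equation}
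Orthonormalizing them symmetrically, as in Ref.~\cite{desCloizeaux}, we set
\begin{equation}\label{U}
\mU=\op{Y}\mG^{-1/2}.
\end{equation}
This is an isometry with the same range as $\op{Y}$, which proves Eq.~\eqref{capture}. That equation implies $n\ge\cN(E)$. Together with Eq.~\eqref{dim}, this proves part (i).

\subsection{Matrix-Vector Multiplication}\label{sec:matvec}
It remains to act with $\tH$ without ever forming a vector of length $D$. Consider first $\op{P}\op{O}\op{P}$ for a short operator $\op{O}$, whose factors have been transformed to the slab eigenbases. For one term $\rho$, the block from the profile $\bm{t}$ to the profile $\bm{t}'$ is a Kronecker product of the rectangular matrices
\begin{equation}
\mathsf{O}_j=\op{P}_{j,t'_j}\op{O}_j^\rho\op{P}_{j,t_j}
\end{equation}
of size $d_j(t'_j)\times d_j(t_j)$. As usual, such a product is applied one factor at a time~\cite{VanLoan}.

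The order of the factors matters, because an intermediate array could have exponentially more than $n$ entries. We first apply all factors with $d_j(t'_j)\le d_j(t_j)$ and then the others. In the first stage the array shrinks from the size $\prod_jd_j(t_j)\le n$. In the second stage it grows to the size $\prod_jd_j(t'_j)\le n$. It therefore never has more than $n$ entries, and each factor costs $O(D_sn)$ arithmetic operations. The total is
\begin{equation}
O(\chi\,\Theta^2mD_s\,n)=ne^{O(W)}.
\end{equation}
Algorithm~\ref{alg:short} summarizes the procedure.

\begin{figure}
\begin{algorithm}[H]
\caption{Product of $\op{P}\op{O}\op{P}$ with a reduced vector}\label{alg:short}
\begin{algorithmic}
\Procedure{applyShort}{$\op{O},\bm{c}$}
\State{$\bm{c}'\gets0$}
\For{(each term $\rho$ and admitted $\bm{t},\bm{t}'$)}
 \State{$\bm{x}\gets\bm{c}_{\bm{t}}$}
 \For{($j$ with $d_j(t'_j)\le d_j(t_j)$)}
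  \State{apply $\mathsf{O}_j$ to the $j$th index of $\bm{x}$}
 \EndFor
 \For{($j$ with $d_j(t'_j)>d_j(t_j)$)}
  \State{apply $\mathsf{O}_j$ to the $j$th index of $\bm{x}$}
 \EndFor
 \State{$\bm{c}'_{\bm{t}'}\gets\bm{c}'_{\bm{t}'}+\bm{x}$}
\EndFor
\State{Return($\bm{c}'$)}
\EndProcedure
\end{algorithmic}
\end{algorithm}
\end{figure}

If $\op{O}$ is short, so are $\op{Y}^\dagger\op{O}\op{Y}$ and $\op{Y}^\dagger\op{Y}$. The reduced form of $\op{O}$ is
\begin{equation}\label{Ored}
\tilde{\mathsf{O}}=\mU^\dagger\op{O}\mU=\mG^{-1/2}\,(\op{Y}^\dagger\op{O}\op{Y})\,\mG^{-1/2}.
\end{equation}
We evaluate the outer factors with the binomial series
\begin{equation}
\mG^{-1/2}\bm{c}=\sum_{i\ge0}\binom{-1/2}{i}(\mG-1)^i\bm{c}.
\end{equation}
By Eq.~\eqref{G}, its $i$th term has a norm at most $4^{-i}\|\bm{c}\|$, so polynomially many terms suffice. They are generated by successive calls of Alg.~\ref{alg:short}, which does not increase any length. Thus, $\tilde{\mathsf{O}}\bm{c}$ costs $ne^{O(W)}$ for every short operator. The choice $\op{O}=\op{H}$ proves part (iii).

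\section{Diagonalization in the reduced space}\label{sec:diag}
\subsection{Eigenvalues and Eigenvectors}\label{sec:ritz}
We write $\op\Gamma=1-\mU\mU^\dagger$, so that $\|\op\Gamma\op\Pi_E\|\le\epsilon$. Because $\mU$ is an isometry, the min-max principle gives $\tilde E_\alpha\ge E_\alpha$ for every $\alpha\le n$. In particular, $\tilde E_\alpha>E$ for $\alpha>\cN(E)$.

For the upper bound, fix $\alpha\le\cN(E)$. Let $|\psi\rangle$ be a normalized state in the span of the first $\alpha$ eigenstates, and put $|\phi\rangle=(1-\op\Gamma)|\psi\rangle$. With $\op{H}_\alpha=\op{H}-E_\alpha$, we have
\begin{equation}
\begin{split}
\langle\phi|\op{H}_\alpha|\phi\rangle={}&\langle\psi|\op{H}_\alpha|\psi\rangle-2\,{\rm Re}\,\langle\op\Gamma\psi|\op\Gamma\op{H}_\alpha\psi\rangle\\
&+\langle\op\Gamma\psi|\op{H}_\alpha|\op\Gamma\psi\rangle .
\end{split}
\end{equation}
The first term is nonpositive. The state $\op{H}_\alpha|\psi\rangle$ lies in the range of $\op\Pi_E$, and $\|\op{H}_\alpha\|\le2\Omega$. The other two terms are thus at most $4\Omega\epsilon^2$ and $2\Omega\epsilon^2$. Since $\|\phi\|^2\ge1-\epsilon^2\ge3/4$, the states $|\phi\rangle$ span an $\alpha$-dimensional subspace of the range of $\mU$ on which $\op{H}_\alpha\le8\Omega\epsilon^2$. The min-max principle gives Eq.~\eqref{eigen} and completes the proof of the Theorem. Degenerate levels appear with their correct multiplicities, and there are no spurious levels below $E$.

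The eigenvectors are also accurate. Let $\bm{c}_\alpha$ be a normalized eigenvector of $\tH$ with $\tilde E_\alpha\le E-1$, and define
$$
|\phi_\alpha\rangle=\mU\bm{c}_\alpha,\quad|\zeta\rangle=(\op{H}-\tilde E_\alpha)|\phi_\alpha\rangle,\quad|\phi'\rangle=(1-\op\Pi_E)|\phi_\alpha\rangle .
$$
The eigenvalue equation says that $|\zeta\rangle=\op\Gamma|\zeta\rangle$, so $\|\op\Pi_E\zeta\|\le\epsilon\|\zeta\|$. From $\op\Gamma|\phi_\alpha\rangle=0$, we get $\|\op\Gamma\phi'\|=\|\op\Gamma\op\Pi_E\phi_\alpha\|\le\epsilon$. Hence
\begin{equation}
\|\phi'\|^2\le\langle\phi'|(\op{H}-\tilde E_\alpha)|\phi'\rangle=\langle\op\Gamma\phi'|\zeta\rangle\le\epsilon\|\zeta\|.
\end{equation}
It follows that
$$
(1-\epsilon^2)\|\zeta\|^2\le\|(1-\op\Pi_E)\zeta\|^2\le4\Omega^2\|\phi'\|^2\le4\Omega^2\epsilon\|\zeta\|.
$$
Thus, without any condition on the level spacing,
\begin{equation}\label{residual}
\|(\op{H}-\tilde E_\alpha)\phi_\alpha\|\le5\Omega^2\epsilon .
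\end{equation}

Suppose in addition that $E_\alpha$ is nondegenerate and lies at a distance $\delta_\alpha$ from the nearest other level. Equations~\eqref{eigen} and~\eqref{residual} give $\|\op{H}_\alpha\phi_\alpha\|\le6\Omega^2\epsilon$. The component of $|\phi_\alpha\rangle$ orthogonal to $|\alpha\rangle$ then has a norm at most $6\Omega^2\epsilon/\delta_\alpha$. With a suitable phase,
\begin{equation}\label{vec}
\big\|\,|\phi_\alpha\rangle-|\alpha\rangle\,\big\|\le9\Omega^2\epsilon/\delta_\alpha .
\end{equation}
An exponentially small $\delta_\alpha$ is accommodated by the choice of $\Lambda$, which affects only the constant in $e^{O(W)}$.

Any iterative eigensolver, including polynomial filtering, can be run on $\tH$ in place of $\op{H}$. Alternatively, $n$ multiplications give all entries of $\tH$, and a dense solver gives all levels below $E$. The randomized solvers of Refs.~\cite{Banks,Shah} reach a backward error $\delta$ with $n^\omega\,{\rm polylog}(n/\delta)$ bit operations. Here $\omega=3$ for ordinary matrix multiplication, and $\omega$ may be any number above the matrix multiplication exponent otherwise. The total cost is $n^\omega e^{O(W)}$. Table~\ref{tab:cost} compares the costs with those in a symmetry sector.

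\begin{table}
\caption{Costs in a symmetry sector of dimension $D/{\rm poly}(V)$ and in the reduced space of dimension $n=e^{s(e)V+o(V)}$. Factors $e^{o(V)}$ are omitted. The last two rows are derived in Section~\ref{sec:thermal}.}\label{tab:cost}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & symmetry & reduction\\ \hline
memory per vector & $D$ & $n$\\
matrix-vector product & $D$ & $n$\\
dense diagonalization & $D^\omega$ & $n^\omega$\\
evolution to time $t$ & $(1+|t|)D$ & $(1+|t|)n$\\
half-system entanglement (SVD) & $D^{3/2}$ & $n^{3/2}$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Symmetry Sectors}
Tests of the ETH are carried out within one symmetry sector. For the ring in Eq.~\eqref{XXZ}, the symmetries are the particle number $\op{N}$, the shift $\op{T}$, the spin reversal $\op{X}$, and the reflection $\op{R}$ that sends $l$ to $L-1-l$~\cite{JungNoh}.

All four operators are short. The operator $\op{N}$ is a sum of Pauli strings. The operator $\op{X}$ is a product over sites, and $\op{R}$ is a product over slabs because of the folding. The shift moves at most $2Am$ spins to a different slab. Once the states of these spins are specified, it acts as a product over slabs. Its length is thus at most $2^{2Am}=e^{O(W)}$.

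To select the sector $(N,k,X,R)$, let $\omega_k=e^{2\pi ik/L}$ and define
\begin{equation}
\begin{split}
\op{C}={}&(\op{N}-N)^2+(2-\omega_k^*\op{T}-\omega_k\op{T}^\dagger)\\
&+(1-X\op{X})+(1-R\op{R}).
\end{split}
\end{equation}
The third term is included only for $N=L/2$, and the fourth only for $k=0$ or $L/2$. With this rule, the terms are nonnegative and commute with one another and with $\op{H}$. The kernel of $\op{C}$ is the sector. Its nonzero eigenvalues are at least $\min[1,4\sin^2(\pi/L)]\ge16/L^2$.

The short operator
\begin{equation}
\op{H}'=\op{H}+\frac{\Omega L^2}{4}\,\op{C}
\end{equation}
agrees with $\op{H}$ in the sector and exceeds $\Omega$ outside it. Its eigenstates below $E$ are exactly those of $\op{H}$ in the sector. They lie in the range of $\op\Pi_E$, so Eq.~\eqref{capture} holds for them with the same $\mU$. Section~\ref{sec:ritz} used only this property and a bound on the norm. Thus, all its conclusions hold for $\mU^\dagger\op{H}'\mU$, with $\Omega$ replaced by $\|\op{H}'\|={\rm poly}(L)$ and with $\delta_\alpha$ measured in the spectrum of $\op{H}'$.

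\section{Application to Quantum Thermalization}\label{sec:thermal}
\subsection{Energy Eigenstate Expectation Value}
The ETH is a statement about the matrix elements $O_{\alpha\alpha'}=\langle\alpha|\op{O}|\alpha'\rangle$ of few-body observables. Such observables are short. Examples are the zero momentum distribution function and the interaction energy density examined in Ref.~\cite{JungNoh}. Given two eigenvectors of $\tH$, we evaluate $\bm{c}_\alpha^\dagger\tilde{\mathsf{O}}\bm{c}_{\alpha'}$ through Eq.~\eqref{Ored} at the cost $ne^{O(W)}$. When both states obey Eq.~\eqref{vec},
\begin{equation}
\left|\bm{c}_\alpha^\dagger\tilde{\mathsf{O}}\bm{c}_{\alpha'}-O_{\alpha\alpha'}\right|\le9\Omega^2\epsilon\,\|\op{O}\|\left(\frac{1}{\delta_\alpha}+\frac{1}{\delta_{\alpha'}}\right).
\end{equation}
If the spacings are at least $e^{-O(V)}$, a large $\Lambda$ puts this error far below the scale $e^{-s(e)V/2}$ of the fluctuations predicted by the ETH.

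\subsection{Dimension-Temperature Relation}\label{sec:entropy}
Let $Z(\beta)={\rm Tr}\,e^{-\beta\op{H}}$. For any $\beta\ge0$, we have $\cN(E)\le e^{\beta E}Z(\beta)$. Part (i) of the Theorem then gives
\begin{equation}\label{nbeta}
\ln n\le\beta E+\ln Z(\beta)+3\beta W .
\end{equation}
If $\beta$ is chosen so that the canonical mean energy equals $E$, the first two terms add up to the canonical entropy.

For translationally invariant interactions, define
\begin{equation}
s(e)=\inf_{\beta\ge0}\left[\beta e+\lim_{V\to\infty}\frac{\ln Z(\beta)}{V}\right].
\end{equation}
Equation~\eqref{nbeta} implies $\ln n\le s(e)V+o(V)$ at $E=eV$. The equivalence of ensembles states that $V^{-1}\ln\cN(eV)\to s(e)$ for every $e$ above the ground state energy density~\cite{Griffiths,Ruelle}. For such $e$, we conclude that
\begin{equation}
n=e^{s(e)V+o(V)}=\cN(eV)\,e^{o(V)}.
\end{equation}

The gain over $2^V$ is exponential for every $e<0$, even without translational invariance. To see this, divide the terms into $\kappa\le gr$ classes such that the terms in a class have disjoint supports. Let $\op{H}_{[c]}$ be the sum of class $c$. The convexity of $\ln{\rm Tr}\,e^{-\beta\op{H}}$ in $\op{H}$ gives
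\begin{equation}\label{convex}
\ln Z(\beta)\le\frac1\kappa\sum_{c=1}^\kappa\ln{\rm Tr}\,e^{-\kappa\beta\op{H}_{[c]}}.
\end{equation}
Each trace factorizes. The normalized trace of $e^{-y\op{h}_Z}$ is at most $\cosh y\le e^{y^2/2}$, so $\ln Z\le V(\ln2+g^2r\beta^2/2)$. Choosing $\beta=|e|/(g^2r)$, we obtain
\begin{equation}
n\le2^V\exp\left[-\frac{e^2V}{2g^2r}+O(W)\right].
\end{equation}

For the XXZ ring, Eq.~\eqref{convex} can be evaluated directly. When $L$ is a multiple of four, the bonds form four classes of $L/2$ disjoint bonds. The eigenvalues of $\op{h}_{l,l'}$ are $-\Delta/2$ (twice) and $\Delta/2\pm1$. At $\lambda=1$, we find
\begin{equation}
\frac{\ln n}{L}\le\beta e+\frac12\ln\left(2e^{\beta\Delta}+2e^{-\beta\Delta}\cosh2\beta\right)+o(1).
\end{equation}
Reference~\cite{JungNoh} examined eigenstates at $e=-0.2$ with $\Delta=1/2$. For these, the choice $\beta=0.2$ proves $n\le e^{0.674L+o(L)}$, compared with $D=e^{0.693\cdots L}$. The actual exponent is $s(-0.2)$, for which the entanglement data of that reference suggest the value $0.60$.

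\subsection{Time Evolution}
Let $|\psi(t)\rangle=e^{-i\op{H}t}|\psi_0\rangle$, with a normalized initial state in the range of $\op\Pi_E$. Its reduced vector obeys
\begin{equation}
i\frac{d}{dt}\mU^\dagger|\psi(t)\rangle=\tH\,\mU^\dagger|\psi(t)\rangle+\mU^\dagger\op{H}\op\Gamma|\psi(t)\rangle .
\end{equation}
The state stays in the range of $\op\Pi_E$, so the last term has a norm at most $\Omega\epsilon$ at all times. Integrating and using Eq.~\eqref{capture} once more, we obtain
\begin{equation}
\left\||\psi(t)\rangle-\mU e^{-i\tH t}\mU^\dagger|\psi_0\rangle\right\|\le(1+\Omega|t|)\,\epsilon .
\end{equation}
For a general normalized initial state, $2\|(1-\op\Pi_E)\psi_0\|$ is added to the bound. The reduced dynamics thus remains valid for exponentially long times. For large $\Lambda$, these exceed the inverse of the mean level spacing.

For $|t|\le e^{O(V)}$, we apply $e^{-i\tH t}$ in steps of length at most $1/\Omega$, each with a Taylor polynomial of degree $O(V)$. This takes time $(1+|t|)ne^{O(W)}$ and memory $ne^{O(W)}$. If $|\psi_0\rangle$ is a product state, $\op{Y}^\dagger|\psi_0\rangle$ is the projection of a sum of $e^{O(W)}$ products over slabs. The initial vector is then computed entry by entry at the cost $ne^{O(W)}$.

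\subsection{Entanglement Entropy}
The entanglement entropy is usually obtained from the singular value decomposition~(SVD) of the amplitude matrix $\mathsf{\Psi}$ of a bipartition $S_1\cup S_2$. At half system size, this costs $O(D^{3/2})$ operations. We show that the same spectrum is obtained for $|\phi\rangle=\mU\bm{c}$ at the cost $n^{3/2}e^{O(W)}$.

Suppose first that $S_1$ is a union of slabs. Put $\bm{c}'=\mG^{-1/2}\bm{c}$, and group the factors of $\op{Y}$ according to the bipartition:
\begin{equation}
|\phi\rangle=\sum_{\rho,\bm{t}}\left(\op{Y}^\rho_{S_1}\otimes\op{Y}^\rho_{S_2}\right)\bm{c}'_{\bm{t}}.
\end{equation}
The array $\bm{c}'_{\bm{t}}$ is a $D_1(\bm{t})\times D_2(\bm{t})$ matrix with $D_1D_2\le n$. We write it as $\mathsf{A}_{\bm{t}}\mathsf{B}_{\bm{t}}^T$, taking the factor on the smaller side to be the identity. Each factor has at most $\sqrt n$ columns and at most $n$ entries. It follows that $\mathsf{\Psi}=\mathsf{L}\mathsf{R}^T$, where $\mathsf{L}$ and $\mathsf{R}$ consist of the columns of all $\op{Y}^\rho_{S_1}\mathsf{A}_{\bm{t}}$ and $\op{Y}^\rho_{S_2}\mathsf{B}_{\bm{t}}$, respectively. The number of columns is at most $\sqrt n\,e^{O(W)}$.

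We need only the Gram matrices $\mG_1=\mathsf{L}^\dagger\mathsf{L}$ and $\mG_2=\mathsf{R}^\dagger\mathsf{R}$. A block of $\mG_1$ is
\begin{equation}
\mathsf{A}_{\bm{t}}^\dagger\left[(\op{Y}^\rho_{S_1})^\dagger\op{Y}^{\rho'}_{S_1}\right]\mathsf{A}_{\bm{t}'} .
\end{equation}
The bracket is a product over slabs, and it connects two spaces of dimension at most $n$. By the ordering of Section~\ref{sec:matvec}, it is applied to each column of $\mathsf{A}_{\bm{t}'}$ at the cost $ne^{O(W)}$. The multiplication by $\mathsf{A}_{\bm{t}}^\dagger$ takes $O(n^{3/2})$ operations. The matrix $\mG_2$ is found in the same way. The reduced density matrix is $\mathsf{L}\mG_2^T\mathsf{L}^\dagger$. By the polar decomposition of $\mathsf{L}$, it has the same nonzero eigenvalues as
\begin{equation}
\mG_1^{1/2}\,\mG_2^T\,\mG_1^{1/2}.
\end{equation}
This matrix has the size $\sqrt n\,e^{O(W)}$, which gives the stated cost.

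If the bipartition divides one slab, we insert $\sum_{\bm\sigma}|\bm\sigma\rangle\langle\bm\sigma|$ over the spin configurations of that slab. The row $\langle\bm\sigma|\op{Y}_j^\rho$ contracts one index of $\bm{c}'_{\bm{t}}$, and $|\bm\sigma\rangle$ factorizes across the bipartition. The argument is unchanged, with at most $D_s$ times as many terms. On the ring, this covers an interval of any length centered at the fold. For an eigenstate of $\op{T}$, the position of the interval is immaterial.

Replacing $|\alpha\rangle$ by a state at trace distance $\theta\le1/2$ changes the entropy by $O(\theta V+\theta|\ln\theta|)$~\cite{Audenaert}. Equation~\eqref{vec} therefore controls the entanglement entropy as well. The factorization also shows that every normalized state below $E$ is within $\epsilon$ of a vector of Schmidt rank $\sqrt n\,e^{O(W)}$ across these cuts. Related bounds on entanglement in terms of thermal entropies are given in Ref.~\cite{Garratt}.

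\section{Summary}\label{sec:summary}
We have reduced the diagonalization of a finite-range lattice Hamiltonian below the energy $E$ to that of a Hermitian matrix of dimension at most $\cN(E+o(V))$. The reduction preserves each level to exponential accuracy, and the matrix is applied at a cost nearly linear in its dimension. Symmetry sectors, matrix elements, long-time dynamics, and entanglement spectra are all accessible in the reduced space. Where block diagonalization gains a power of the system size, the present method replaces the exponent $\ln2$ by the entropy density $s(e)$.

Two limitations remain. The center of the spectrum contains $2^{V-o(V)}$ levels, so the method does not make the complete spectrum cheaper. Moreover, the overhead $\exp[O(V(\ln L/L)^{1/7})]$ is subexponential but large, and we claim no advantage at the sizes that are accessible at present. The exponent $1/7$ has not been optimized. It would be interesting to test whether a few dressing passes with numerically compressed filters are useful in practice.

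\appendix
\section*{Appendix: Finite precision}
Here we verify that numbers with ${\rm poly}(V)$ bits suffice. The operation counts in the text are then bit counts up to a polynomial factor, which is absorbed in $e^{O(W)}$.

The only discontinuous step is the assignment of the integer labels $t_j$. Jacobi's method~\cite{Golub} gives, in time $e^{O(W)}$, rational approximate eigenvalues of $\op{H}^{(j)}$ and a nearly unitary matrix of approximate eigenvectors. We regard the unitary polar factor of the latter as the exact basis. It is computable to any accuracy by a binomial series. This basis and the rational eigenvalues define a nearby Hermitian operator on each slab. We take the accuracy high enough that their sum $\op{H}_0'$ obeys $\|\op{H}_0'-\op{H}_0\|\le e^{-\Omega}$.

We define $\op{P}$ through $\op{H}_0'$, so the labels are known exactly. Duhamel's formula and $\mu\le1/4$ give
$$
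\|e^{\mu\op{H}_0'}e^{-\mu\op{H}_0}\|\le1+\mu e^{-\Omega}e^{\mu(2\Omega+1)}\le2 .
$$
The bound in Eq.~\eqref{leak} is at most doubled. Since $\eta\le e^{-\mu W/2}$, the constant $3$ in Eq.~\eqref{gamma} allows for this. Equation~\eqref{dim} remains valid because $b+m+1\le W$.

The coefficients of $f$ and the roots of unity are computable in polynomial time. The rest of Section~\ref{sec:reduction} consists of ${\rm poly}(V)$ successive stages. In each stage, every new number is a sum of at most $2^{O(V)}$ products of two earlier numbers. All exact intermediate values are bounded by $2^{{\rm poly}(V)}$, because they are sums of $2^{{\rm poly}(V)}$ products of polynomially many factors of that size. In fixed-point arithmetic, one stage therefore amplifies the absolute error by at most $2^{{\rm poly}(V)}$. The same holds for all stages together, and ${\rm poly}(V)$ guard bits compensate for it.

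In Section~\ref{sec:thermal}, the errors of the unitary time steps add, which requires $O(V)$ further bits. The square root of a nonnegative matrix changes by at most $\sqrt\delta$ under a perturbation of norm $\delta$ that keeps it nonnegative. The entanglement spectrum thus also needs only ${\rm poly}(V)$ bits.

\end{document}
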